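\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PV}{\mathsf{PV}}
\newcommand{\APC}{\mathsf{APC}_1}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\sW}{\mathsf{sWPHP}}
\newcommand{\dW}{\mathsf{dWPHP}}
\newcommand{\HS}{\mathsf{HS}^{\sharp}}
\newcommand{\Avoid}{\mathsf{Avoid}}
\newcommand{\APEPP}{\mathsf{APEPP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\va}{\bar a}
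\newcommand{\vb}{\bar b}
\newcommand{\vh}{\bar h}
\newcommand{\vu}{\bar u}
\newcommand{\vv}{\bar v}
\newcommand{\vl}{\bar\lambda}
\newcommand{\vm}{\bar\mu}
\newcommand{\val}{\bar\alpha}

\title{\bf Feasibly Constructive Proof of the Sharp Schwartz-Zippel Bound\\
and the Exact Strength of Hitting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-zero polynomial of total degree $D$ in $n$ variables has at most
$Dq^{n-1}$ roots on a cube $S^n$ of side $q$. Atserias and Tzameret gave a
coding proof, formalisable in $\Sot$, of the weaker bound $ndq^{n-1}$ for
individual degree $d$. Their decoder must be given a non-root. We give a coding
proof of the sharp bound, formalisable in $\PV_1$, whose decoder needs no
non-root. From a circuit of polynomial degree it constructs a polynomial-time
map on $[D]\times S^{n-1}\times R$ that covers $Z\times R$, where $Z$ is the set
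of roots and $R$ is an auxiliary set of strings of polynomial length.

It follows that the theory $\APC$ proves the existence of hitting sets right at
the threshold of the union bound. We show that it also proves the existence of
small hitting sets for circuits with rational constants of unbounded length, a
form of the Heintz-Schnorr Theorem.

Conversely, either statement implies the pigeonhole axiom of $\APC$ over
$\PV_1$. The earlier equivalence between hitting sets and the weak pigeonhole
principle had $\Sot$ as its base theory. Correspondingly, finding hitting sets
at the threshold is hard for the Range Avoidance Problem under polynomial-time
reductions, where the earlier reduction used an $\NP$-oracle.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns feasibly constructive proofs of the Schwartz-Zippel Lemma
\cite{Ore22,DL78,Zip79,Sch80} in its usual, total-degree form.

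\begin{theorem}[Schwartz-Zippel Lemma]\label{thm:SZ}
Let $P$ be a non-zero polynomial in $n$ variables over a field, of total degree
at most $D$, and let $S$ be a set of $q$ field elements. Then $P$ has at most
$Dq^{n-1}$ roots in $S^n$.
\end{theorem}

For $D\le q$ the bound is attained by a product of $D$ factors $x_1-c$.
Atserias and Tzameret \cite{AT25} found a feasibly constructive proof of the
bound $ndq^{n-1}$, where $d$ is the maximum individual degree. Since
$d\le D\le nd$, Theorem~\ref{thm:SZ} is never weaker. When $d=D$ it is stronger
by a factor of $n$, and the other bound says nothing unless $q>nD$. We prove
Theorem~\ref{thm:SZ} feasibly, with no loss at all. Having the exact constant
then allows us to strengthen the results of \cite{AT25} on the logical strength
and the complexity of hitting sets.

\medskip\noindent\textit{Organisation of the introduction.}
Section~\ref{sec:earlier} reviews earlier work. Section~\ref{sec:idea} explains
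the new proof without reference to formal theories. Section~\ref{sec:apps}
states the formal results and their limits.

\subsection{Feasibly Constructive Proofs and Randomness}\label{sec:earlier}

Cook's theory $\PV_1$ \cite{Coo75} reasons with polynomial-time functions and
has induction for polynomial-time predicates. Buss' stronger theory $\Sot$
\cite{Bus86} has induction on lengths for $\NP$-predicates. Neither can count
sets of exponential size. A bound on such a set is therefore expressed by a
polynomial-time surjection onto it. Je\v r\'abek \cite{Jer07a} developed
probabilistic reasoning on this basis in the theory $\APC$, which extends
$\PV_1$ with a weak pigeonhole principle for surjections.

L\^e and Cook \cite{LC11} asked for a formalisation of the Schwartz-Zippel
Lemma in this framework, and \cite{AT25} gave one. Its authors also showed that
the existence of small hitting sets is equivalent to the pigeonhole principle
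over $\Sot$. Recently Chen, Li, Oliveira and Williams \cite{CLOW26} carried out
the argument of \cite{AT25}, again for individual degree, in their theory
$\mathsf{APX}_1$. They remark that the standard proof is not known to be
formalisable even in $\APC$. We know of no earlier formalisation of the
total-degree bound on arbitrary cubes in any of these theories.

\subsection{New Proof of the Sharp Bound}\label{sec:idea}

\noindent\textit{Two obstacles.}
Schwartz's induction spends a single budget of $D$ on all the variables. It does
so by repeatedly passing to a leading coefficient, and no efficient way to
repeat this $n$ times on a circuit is known.

The proof in \cite{AT25} walks from a non-root $\va$ to a root $\vb$, changing
one coordinate at a time, and records the step at which $P$ first vanishes.
This is efficient, but every step has its own budget. To see that the walk can
use all of these budgets, let $g(x)=\prod_{c=1}^D(x-c)$ and
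$P=\sum_j g(x_j)-(n-1)g(0)$. The origin is a non-root, and each of the $n$ axes
through it contains $D$ roots.

\medskip\noindent\textit{Our approach.}
We keep the walk of \cite{AT25}, but we move a whole \emph{line} instead of a
point. The degree of $P$ along the current line is the remaining budget. A step
offering $e$ ways to make $P$ vanish on the line lowers this degree by at least
$e$. Reading off the total degree from a generic line is a standard idea; for
example, Moshkovitz \cite{Mos10} uses it when $S$ is a whole finite field. What
matters here is that genericity can be tested one slope at a time, on a
polynomial in two variables.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{New proof.} Extend the field if necessary, and fix a non-root $\va$ and
a large finite set $\Lambda$ of slopes. For $\vl\in\Lambda^n$ and
$\vu\in S^{n-1}$ let
\[
Q_j(x,t)=P(u_1,\dots,u_{j-1},\ a_j+x,\ a_{j+1}+\lambda_{j+1}t,\dots,a_n+\lambda_nt).
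\]
Let $E_j$ consist of the $c\in S$ for which $Q_j(c-a_j,t)$ is the zero
polynomial. List the pairs $(j,c)$ with $c\in E_j$ for $j=1,2,\dots$, stopping
after the first $j$ with $u_j\in E_j$, or after $j=n$. Every root arises from
some $\vu$ by inserting $c$ at position $j$, for a pair $(j,c)$ on the list of
$\vu$.

\smallskip
The leading coefficient of $Q_j$ in $t$ vanishes at $c-a_j$ for all $c\in E_j$.
So $|E_j|\le\deg Q_j-\deg_tQ_j$. For all but $D$ values of $\lambda_j$, the
polynomial $U_j(t)=Q_j(\lambda_jt,t)$ has degree $\deg Q_j$. Moreover
$U_{j+1}(t)=Q_j(u_j-a_j,t)$ has degree at most $\deg_tQ_j$. Hence the bounds on
the $|E_j|$ telescope, and the list has at most $D$ entries.

\smallskip
This fails for at most a fraction $nD/|\Lambda|$ of the $\vl$, and even then
the list has at most $nD$ entries. So there are at most
$(D+n^2D^2/|\Lambda|)\,q^{n-1}$ roots. Now let $|\Lambda|$ grow.
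\end{minipage}}
\end{center}

A formal proof cannot take this limit. We show instead that either $P$ has a
monomial $x_j^D$, which is an easy case, or an explicit family of codes is never
used. These spare codes absorb the bad slopes. They also absorb the event that a
random search for a non-root fails, so the decoder need not be given one.

\subsection{Applications}\label{sec:apps}

\subsubsection{The Sharp Bound in the Theory}

From now on $S=\{0,\dots,q-1\}$, and polynomials are given by algebraic
circuits. The number $q$ and the syntactic degree are given in unary, as in
\cite{AT25}.

\begin{theorem}[Sharp Bound in $\PV_1$; informal, see Theorem~\ref{thm:main}]
There is a polynomial-time map $\dec_P$ on $[D]\times S^{n-1}\times R$ for which
$\PV_1$ proves the following. If $P$ has total degree at most $D$ and is not
zero everywhere, then the range of $\dec_P$ contains $Z_P\times R$, where $Z_P$
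is the set of roots of $P$ in $S^n$.
\end{theorem}

The auxiliary set $R$ depends only on $n,D,q$. It occurs on both sides, so it
cancels in counting arguments. Factors of this kind also appear in the size
comparisons of \cite{Jer07a}. The map in \cite{AT25} has no such factor, and we
do not know how to remove it in $\PV_1$. In $\APC$ it can be replaced by advice
(Corollary~\ref{cor:advice}).

\subsubsection{Existence of Hitting Sets in the Theory}

For a class of $2^m$ circuits, \cite[Theorem~4.4]{AT25} gives $r$ points that
hit every non-zero member, provided $q\ge2nd$ and $r>m+n|q|$. We obtain the
threshold of the union bound itself.

\begin{theorem}[Hitting Sets at the Threshold; informal, see Theorem~\ref{thm:hit}]
The theory $\APC$ proves that a definable class of $M$ circuits of degree at
most $D$ has a hitting set of $r$ points in $S^n$ whenever
$M(D/q)^r\le1-1/T$, with $T$ given in unary.
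\end{theorem}

Thus $q=2D$ and $r=m+1$ suffice, and any $q>D$ gives polynomial size.

In \cite{AT25} the constants of a circuit count towards its description, so the
hitting set grows with their length. Heintz and Schnorr \cite{HS80} showed that
this is unnecessary, using algebraic geometry. For rational constants we prove
this in the theory.

\begin{theorem}[Unbounded Constants; informal, see Theorem~\ref{thm:HS}]\label{thm:introHS}
The theory $\APC$ proves that one set of $\mathrm{poly}(n,d,s)$ points hits all
non-zero circuits with $n$ variables, $s$ gates, syntactic degree at most $d$,
and arbitrary rational constants.
\end{theorem}

The proof splits according to whether a certain exponential is a length. If it
is, we can afford the linear algebra of R\'onyai, Babai and Ganapathy
\cite{RBG01}. If it is not, then \emph{every} number is short enough to be
non-zero modulo a prime with polynomially many bits, unless it is zero. We then
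reduce the constants modulo such a prime, an idea familiar from
\cite{Koi96,Bur00}.

\subsubsection{Reverse Mathematics and Range Avoidance}

The reversal in \cite{AT25} first amplifies the stretch of a given map. This
step is the reason for the base theory $\Sot$ and for the $\NP$-oracle in the
associated reduction. In the relativised setting such amplification is not
available in $\PV_1$ \cite{Jer07b}. At the sharp threshold we do not need it.

\begin{theorem}[Reversal over $\PV_1$; informal, see Theorems~\ref{thm:equiv} and~\ref{thm:search}]
Over $\PV_1$, each of the two hitting set statements above axiomatises $\APC$.
Finding a hitting set at the threshold, for a finite class, is equivalent under
polynomial-time mapping reductions to range avoidance with stretch $1+1/T$.
\end{theorem}

In particular, that problem is hard for the class $\APEPP$ of
\cite{KKMP21,Kor21} with no use of an oracle. The hard instances lie close to
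the threshold, so we make no such claim for the narrower problem of \cite{AT25}.

Two further limits should be noted. All our results assume polynomial syntactic
degree. Also, the case distinction behind Theorem~\ref{thm:introHS} yields no
algorithm; for algorithms that handle unbounded constants see
\cite{Koi96,AGS26,BSTW26}.

\section{Preliminaries}

\subsection{Theories of Bounded Arithmetic}

We write $[a]=\{1,\dots,a\}$, and $|a|$ for the binary length of a number $a$.
We write $n\in\Log$ if $n=|a|$ for some $a$. The lengths are closed downwards
and under sums and products. Arguments from $\Log$ are passed to
$\PV$-functions in unary. The theory $\PV_1$ can count explicit lists, and it
proves every $\forall\Sigma^b_1$-consequence of $\Sot$ \cite{Bus86}. Every
induction below is on a $\PV$-predicate.

For a $\PV$-function $f$ with parameter $e$, the axiom $\sW(f)$ says that for
all $a\ge1$, all $b$, and all positive $T\in\Log$,
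\[
bT\ge a(T+1)\ \rightarrow\ \exists y{\in}[b]\ \forall x{\in}[a]\ f_e(x)\ne y .
\]
The theory $\APC$ is $\PV_1+\sW(\PV)$. The axiom is usually stated for maps
$[aT]\to[a(T+1)]$. That is a special case of our form, and it implies our form
when applied to $f\times\mathrm{id}_{[T]}$. The case $T=1$ is the axiom
$\dW(f)$ of \cite{AT25}. The two schemes are equivalent over $\Sot$
\cite{Jer07a}, so our theorems of $\APC$ are theorems of $\Sot+\dW(\PV)$.

\subsection{Polynomials and Algebraic Circuits}

The field $\K$ is $\Q$ or a prime field $\F_p$. Circuits have gates $+$ and
$\times$. As in \cite{AT25}, variables, parameters and constants all have
syntactic degree $1$, and the syntactic degree of a circuit is assumed to be in
$\Log$. This keeps all intermediate numbers of polynomial length. We use the
following standard facts.

\begin{fact}[In $\PV_1$]\label{fact}
\begin{enumerate}
\item Given a circuit $P$ and $\vu,\vv,\bar w\in\K^n$, a $\PV$-function lists
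the coefficients of the bivariate polynomial $P(\vu+x\vv+t\bar w)$. This list
commutes with evaluation, with affine substitutions for $x$ and $t$, and with
reduction modulo a prime that divides no denominator of the input.
\item A non-zero univariate polynomial of degree $e$ has at most $e$ roots in
$\{0,\dots,N-1\}$, for $N\in\Log$ (and $N\le p$ if $\K=\F_p$).
\item Given more than $\Delta$ vectors in $\Q^\Delta$, a $\PV$-function finds a
non-trivial linear relation among them.
\item A $\PV$-function interpolates a polynomial of degree less than $r$
through at most $r$ points of $\F_p^2$ with distinct first coordinates.
\end{enumerate}
\end{fact}

Item~1 is proved by computing the coefficients gate by gate, exactly as for one
variable in \cite[Lemma~3.8]{AT25}. Over $\Q$, item~2 is
\cite[Lemma~3.4]{AT25} after clearing denominators. For finite fields and for
Gaussian elimination see \cite{Jer05}, and also \cite[Section~4.2]{CLOW26}.

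We say that $P$ \emph{has degree at most $D$} if all the polynomials in item~1
have total degree at most $D$. In the standard model, over $\Q$, this is the
usual notion. By induction on gates, $\PV_1$ proves that it holds whenever the
syntactic total degree in the variables is at most $D$. The condition is a
universal formula, and we use it only as a hypothesis.

\section{The Sharp Bound in the Theory}

\subsection{Notation and the Earlier Encoding}

Fix $n,D,q\in\Log$ with $n\ge1$ and $1\le D<q$. (For $D\ge q$ the bound is
trivial.) Put
\[
S=\{0,\dots,q-1\},\qquad N=(nDq)^2,\qquad \Lambda=\{0,\dots,N-1\}.
\]
If $\K=\F_p$, we assume that $p\ge N$. Throughout this section $P$ is a circuit
over $\K$ in $n$ variables, of degree at most $D$, and $Z_P$ is its set of roots
in $S^n$. Part~(b) of the next lemma is the encoding of \cite{AT25}.

\begin{lemma}[In $\PV_1$]\label{lem:old}
Let $P(\va)\ne0$.
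\begin{enumerate}
\item[(a)] From $\va$ one can compute a non-root in $\{0,\dots,D\}^n$.
\item[(b)] Given $P$ and $\va$, every root $\vh\in\Lambda^n$ can be encoded by,
and recovered from, an element of $[n]\times[D]\times\Lambda^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an axis-parallel line through a non-root, $P$ is a non-zero polynomial of
degree at most $D$. For (a), use this to move the coordinates of $\va$ into
$\{0,\dots,D\}$ one at a time. For (b), take the least $j$ with
$P(h_1,\dots,h_j,a_{j+1},\dots,a_n)=0$. Record $j$, the rank of $h_j$ among the
roots in $\Lambda$ of $P(h_1,\dots,h_{j-1},x,a_{j+1},\dots,a_n)$, and the other
coordinates of $\vh$.
\end{proof}

\subsection{Lists of Roots}

Fix a non-root $\va\in\K^n$, slopes $\vl\in\Lambda^n$, and $\vu\in S^{n-1}$.
For $j\in[n]$ define
\begin{align*}
Q_j(x,t)&=P(u_1,\dots,u_{j-1},\ a_j+x,\ a_{j+1}+\lambda_{j+1}t,\dots,a_n+\lambda_nt),\\
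U_j(t)&=Q_j(\lambda_jt,t),\\
E_j&=\{c\in S: Q_j(c-a_j,t)\text{ is the zero polynomial}\}.
\end{align*}
Two observations will be used repeatedly. First, $Q_j$ and $E_j$ depend on
$\vu$ and $\vl$ only through $u_1,\dots,u_{j-1}$ and
$\lambda_{j+1},\dots,\lambda_n$. Second,
\begin{equation}\label{eq:step}
U_1(0)=P(\va)\ne0,\qquad U_{j+1}(t)=Q_j(u_j-a_j,t)\quad(j<n).
\end{equation}

Call level $j$ \emph{live} if $U_1,\dots,U_j$ are non-zero polynomials. By
\eqref{eq:step}, level $1$ is live, and level $j+1$ is live if and only if
level $j$ is live and $u_j\notin E_j$. At a live level $Q_j\ne0$. Let
$\cL_{\va,\vl}(\vu)$ be the list, in lexicographic order, of the pairs $(j,c)$
with $j$ live and $c\in E_j$.

For a live level $j$, let $\widehat Q_j$ be the homogeneous part of $Q_j$ of
highest degree. Then $\widehat Q_j(x,1)$ is a non-zero polynomial of degree at
most $D$. Call $j$ \emph{exceptional} if $\widehat Q_j(\lambda_j,1)=0$. All these
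objects are computed by $\PV$-functions.

\begin{lemma}[Root Lists in $\PV_1$]\label{lem:list}
\begin{enumerate}
\item[(a)] From $\vb\in Z_P$ one can compute $\kappa\in[n]$ such that
$(\kappa,b_\kappa)$ is on the list $\cL_{\va,\vl}(\vu)$, where $\vu$ is $\vb$
with its $\kappa$-th coordinate deleted.
\item[(b)] Every list $\cL_{\va,\vl}(\vu)$ has at most $nD$ entries. If no live
level is exceptional, it has at most $D$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\kappa$ be the last live level for $(b_1,\dots,b_{n-1})$. If
$\kappa<n$, then $b_\kappa\in E_\kappa$ because level $\kappa+1$ is not live.
If $\kappa=n$, the same holds because $Q_n(b_n-a_n,t)=P(\vb)=0$. The set
$E_\kappa$ and the liveness of $\kappa$ depend only on the first $\kappa-1$
coordinates, and $\vu$ shares these with $\vb$.

(b) Let $j$ be live, and let $g_j(x)$ be the coefficient of the highest power
of $t$ in $Q_j$. It is non-zero, and $g_j(c-a_j)=0$ for every $c\in E_j$. Hence
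\begin{equation}\label{eq:E}
|E_j|\le\deg g_j\le\deg Q_j-\deg_tQ_j\le D .
\end{equation}
This proves the first claim. The coefficient of $t^{\deg Q_j}$ in $U_j$ is
$\widehat Q_j(\lambda_j,1)$. So $\deg U_j=\deg Q_j$ if $j$ is not exceptional.
If $j+1$ is also live, then $\deg U_{j+1}\le\deg_tQ_j$ by \eqref{eq:step}. Let
$\kappa$ be the last live level, and suppose that no live level is exceptional.
Then \eqref{eq:E} gives
\[
\sum_{j\le\kappa}|E_j|\ \le\ \sum_{j<\kappa}(\deg U_j-\deg U_{j+1})+\deg U_\kappa
\ =\ \deg U_1\ \le\ D.\qedhere
\]
\end{proof}

\subsection{Spare Codes}

Let $\bar e_j$ be the $j$-th unit vector, and let $\gamma_j$ be the coefficient
of $x^D$ in $P(x\bar e_j)$. For any $\vv\in\K^n$, the polynomial
$P(t\vv+x\bar e_j)$ has total degree at most $D$. Its coefficient of $x^D$ is
therefore independent of $t$. Setting $t=0$ and $t=1$ shows that
\begin{equation}\label{eq:gamma}
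\text{the coefficient of $x^D$ in $P(\vv+x\bar e_j)$ is $\gamma_j$, for every $\vv$.}
\end{equation}

\begin{lemma}[Spare Codes in $\PV_1$]\label{lem:spare}
Suppose that $n\ge2$ and $\gamma_1=\dots=\gamma_n=0$. For every non-root $\va$
and every $\vl\in\Lambda^n$ there is a $\PV$-map
$\iota_{\va,\vl}:S^{n-2}\to S^{n-1}$, with a $\PV$ left inverse, such that every
list $\cL_{\va,\vl}(\iota_{\va,\vl}(\vv))$ has fewer than $D$ entries.
\end{lemma}

\begin{proof}
The coefficient of $x^D$ in $Q_j$ is independent of $t$, and by
\eqref{eq:gamma} it is $0$ at $t=0$. So $\deg_xQ_j<D$, and \eqref{eq:E} gives
$|E_j|\le\deg g_j<D$ at every live level. It therefore suffices to ensure that
at most one level contributes to the list.

The prefixes of $\vv\in S^{n-2}$ determine sets $E_1,\dots,E_{n-1}$. Let $j$ be
least with $E_j\ne\emptyset$, or let $j=n-1$ if all these sets are empty. Form
$\iota_{\va,\vl}(\vv)$ by inserting $\min E_j$ into $\vv$ at position $j$, or
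inserting $0$ there if $E_j$ is empty. If $E_j\ne\emptyset$, then $j$ is the
last live level and the only one that contributes. Otherwise only level $n$ can
contribute.

The insertion leaves the first $j-1$ coordinates unchanged, and hence also
$E_1,\dots,E_j$. So the same rule finds $j$ from $\iota_{\va,\vl}(\vv)$, and
deleting that coordinate returns $\vv$.
\end{proof}

\subsection{The Coding Argument}

Let $w=2n+2$ and $R=\Lambda^n\times(\Lambda^n)^w$. An element $(\vl,A)$ of $R$
consists of a vector of slopes and a sequence $A$ of $w$ candidate non-roots.

\begin{theorem}[Sharp Schwartz-Zippel Bound in $\PV_1$]\label{thm:main}
There are $\PV$-functions
\[
\dec_P:[D]\times S^{n-1}\times R\to S^n\times R,\qquad
\enc_{P,\va^*}:Z_P\times R\to[D]\times S^{n-1}\times R
\]
for which $\PV_1$ proves the following. If $P$ has degree at most $D$ and
$P(\va^*)\ne0$, then
\[
\dec_P(\enc_{P,\va^*}(\vb,\rho))=(\vb,\rho)\qquad\text{for all }\vb\in Z_P,\ \rho\in R .
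\]
The function $\dec_P$ does not depend on $\va^*$.
\end{theorem}

\begin{proof}
Both functions begin by computing $\gamma_1,\dots,\gamma_n$. Suppose that some
$\gamma_j$ is non-zero, and take the least such $j$. By \eqref{eq:gamma}, $P$ is
a non-zero polynomial on every line in direction $j$. Encode $\vb$ by its rank
among the at most $D$ roots on its line, together with its other coordinates,
and leave $\rho$ unchanged. The same works with $j=1$ if $n=1$. From now on
assume the hypotheses of Lemma~\ref{lem:spare}.

\medskip\noindent\textbf{Encoding.}
Let $\rho=(\vl,A)$. Suppose first that $A$ contains a non-root, and let $\va$ be
the first one. Take $\kappa$ and $\vu$ from Lemma~\ref{lem:list}(a), and let
$\ell\in[nD]$ be the position of $(\kappa,b_\kappa)$ on $\cL_{\va,\vl}(\vu)$.
The tuple $(\ell,\vu,\vl,A)$ determines $\vb$: read the $\ell$-th entry $(j,c)$
of the list and insert $c$ into $\vu$ at position $j$. Call this operation
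\emph{look-up}.

\smallskip\noindent\textit{Case 1: $\ell\le D$.} Output $(\ell,\vu,\vl,A)$.

\smallskip\noindent\textit{Case 2: $\ell>D$.}
By Lemma~\ref{lem:list}(b) there is an exceptional live level $j$ for $\vu$;
take the least one. Then $\lambda_j$ is the $i$-th root in $\Lambda$ of
$\widehat Q_j(x,1)$, for some $i\in[D]$. The tuple $(\ell,j,i,u_{n-1})$ has at
most $n^2D^2q\le N-1$ possible values. Represent it, in mixed radix, by a
\emph{non-zero} $\tau\in\Lambda$. Output
\[
\bigl(D,\ \iota_{\va,\vm}(u_1,\dots,u_{n-2}),\ \vm,\ A\bigr),\quad\text{where }
\vm=(\tau,\lambda_1,\dots,\lambda_{j-1},\lambda_{j+1},\dots,\lambda_n).
\]

\smallskip\noindent\textit{Case 3: all points of $A$ are roots.}
Compute a non-root $\va\in\Lambda^n$ from $\va^*$ by Lemma~\ref{lem:old}(a).
Encode the $w$ points of $A$ relative to $\va$ by Lemma~\ref{lem:old}(b). These
$w$ codes, together with $b_{n-1}$, $b_n$ and $\lambda_1$, have at most
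\[
(nD)^wN^{(n-1)w}\cdot q^2N\ \le\ N^{n+1}\cdot N^{(n-1)w}\cdot N\ =\ N^{n(w-1)}
\]
possible values; here we used $(nD)^wq^2\le(nDq)^{2n+2}=N^{n+1}$. Represent them
by some $A'\in(\Lambda^n)^{w-1}$. Output
\[
\bigl(D,\ \iota_{\va,\vm}(b_1,\dots,b_{n-2}),\ \vm,\ (\va,A')\bigr),\quad\text{where }
\vm=(0,\lambda_2,\dots,\lambda_n).
\]

\medskip\noindent\textbf{Decoding.}
On input $(\ell',\vu',\vm,A'')$, let $\va$ be the first non-root in $A''$ and
compute $\cL_{\va,\vm}(\vu')$. If this list has at least $\ell'$ entries, find
$\vb$ by look-up and output $(\vb,\vm,A'')$. Otherwise apply the left inverse of
$\iota_{\va,\vm}$ to $\vu'$, obtaining $\vv\in S^{n-2}$, and continue as follows.
\begin{itemize}
\item If $\mu_1\ne0$, read $(\ell,j,i,u_{n-1})$ from $\mu_1$ and put
$\vu=(\vv,u_{n-1})$. The rest of $\vm$ gives every slope except $\lambda_j$.
Since $Q_j$ does not depend on $\lambda_j$, we can compute it and recover
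$\lambda_j$ as the $i$-th root in $\Lambda$ of $\widehat Q_j(x,1)$. Find $\vb$ by
look-up from $(\ell,\vu,\vl,A'')$, and output $(\vb,\vl,A'')$.
\item If $\mu_1=0$, read $b_{n-1}$, $b_n$, $\lambda_1$ and $w$ codes from the
last $w-1$ points of $A''$. Decode these relative to $\va$ to obtain $A$. Output
$\bigl((\vv,b_{n-1},b_n),\,(\lambda_1,\mu_2,\dots,\mu_n),\,A\bigr)$.
\end{itemize}
If any step is undefined, output a fixed default value.

\medskip\noindent\textbf{Correctness.}
In all three cases the decoder selects the same $\va$ as the encoder. In Case~1
the list has at least $\ell$ entries, so look-up is applied and returns $\vb$.
In Cases~2 and~3 we have $\ell'=D$, while by Lemma~\ref{lem:spare} the list has
fewer than $D$ entries. The value $\mu_1$ then tells these two cases apart, and
the corresponding branch undoes the encoding step by step. Both algorithms run
in polynomial time because $n,D,q,N\in\Log$. The verification uses only
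Lemmas~\ref{lem:old}--\ref{lem:spare} and mixed-radix arithmetic, so it is a
proof in $\PV_1$.
\end{proof}

\section{Hitting Sets in the Theory}

\subsection{Hitting Sets at the Threshold}

\begin{definition}
A \emph{definable class} is given by a $\PV$-function, with a parameter $e$ and
with $n,k,d,s\in\Log$ among its arguments. It maps each $x\in[M]$ to a circuit
$C_x(\bar z;\bar y)$ over $\Q$ with $n$ variables $\bar z$ and $k$ free
parameters $\bar y$, of representation size at most $s$ and syntactic degree at
most $d$. The \emph{members} of the class are the circuits $C_x(\bar z;\val)$
with $x\in[M]$ and $\val\in\Q^k$. The class is \emph{finite} if $k=0$.

A sequence $H\in(S^n)^r$ is a \emph{hitting set for degree $D$} if every member
that has degree at most $D$ and has a non-root in $\Q^n$ is non-zero at some
point of $H$.
\end{definition}

The number $M\ge1$ is written in binary. As before $1\le D<q$, and
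$D,q,r,T\in\Log$. Finite classes correspond to the classes of \cite{AT25}, and
the next proof follows the plan of the one given there.

\begin{theorem}[Hitting Sets at the Threshold in $\APC$]\label{thm:hit}
If $M(D/q)^r\le1-1/T$, then every finite definable class has a hitting set
$H\in(S^n)^r$ for degree $D$.
\end{theorem}

\begin{proof}
For $x\in[M]$ and codes $c_1,\dots,c_r\in[D]\times S^{n-1}\times R$, let
\begin{equation}\label{eq:Phi}
\Phi(x,c_1,\dots,c_r)=\bigl(\dec_{C_x}(c_1),\dots,\dec_{C_x}(c_r)\bigr)\in(S^n\times R)^r .
\end{equation}
The sizes $a$ of the domain and $b$ of the co-domain satisfy
$a/b=M(D/q)^r\le T/(T+1)$. So $\sW$ gives a sequence
$((\vh_1,\rho_1),\dots,(\vh_r,\rho_r))$ outside the range of $\Phi$. Suppose that
$C_x$ has degree at most $D$, has a non-root $\va^*$, and vanishes at every
$\vh_i$. By Theorem~\ref{thm:main}, the codes
$c_i=\enc_{C_x,\va^*}(\vh_i,\rho_i)$ together with $x$ form a preimage, which is
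a contradiction. So $H=(\vh_1,\dots,\vh_r)$ is a hitting set.
\end{proof}

A hitting set can take the place of the auxiliary set $R$.

\begin{corollary}[In $\APC$]\label{cor:advice}
Let $P$ be a circuit over $\Q$ that has degree at most $D$ and has a non-root.
There is a string $W$ such that a fixed $\PV$-function, with parameters $P$ and
$W$, maps $[D]\times S^{n-1}$ onto a superset of $Z_P$.
\end{corollary}

\begin{proof}
The restrictions $P(u_1,\dots,u_j,z_{j+1},\dots,z_n)$, with $0\le j\le n$ and
$u_i\in S$, form a finite definable class. Let $W$ be a hitting set for it.
Evaluation on $W$ decides whether a restriction vanishes everywhere. For
$\vu\in S^{n-1}$, let $\cL^*(\vu)$ list the pairs $(j,c)\in[n]\times S$ such that
the restriction to $u_1,\dots,u_{j-1}$ does not vanish everywhere, but the
restriction to $u_1,\dots,u_{j-1},c$ does. As in Lemma~\ref{lem:list}(a), every
root is obtained by look-up in one of these lists. It remains to show that each
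list has at most $D$ entries.

Let $\kappa\le n$ be largest such that the restriction to
$u_1,\dots,u_{\kappa-1}$ does not vanish everywhere. Choose a non-root $\va$ that
begins with these coordinates. Choose $\lambda_n,\dots,\lambda_1\in\{0,\dots,D\}$,
in this order, so that $\widehat Q_j(\lambda_j,1)\ne0$ whenever $Q_j\ne0$. For
$j\le\kappa$ we have $U_j(0)=P(\va)\ne0$, so these levels are live. Hence every
entry of $\cL^*(\vu)$ is on $\cL_{\va,\vl}(\vu)$, and Lemma~\ref{lem:list}(b)
applies.
\end{proof}

\subsection{Circuits with Unbounded Constants}

We need a weak form of Chebyshev's bound. The argument is classical
\cite{Nai82}, and we include it to make its formalisation evident.

\begin{lemma}[In $\PV_1$]\label{lem:prime}
For every $Y\ge1$ there is a prime $p\le32|Y|^2+1$ that does not divide $Y$. In
particular $p\in\Log$, and a $\PV$-function finds it.
\end{lemma}

\begin{proof}
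Let $J=16|Y|^2$, so that $|Y|\cdot|2J+1|\le|Y|(5+2|Y|)<J$. Suppose that all
primes up to $2J+1$ divide $Y$. Then every positive integer up to $2J+1$ divides
$X=Y^{|2J+1|}$, and $X<2^J$. Pascal's rule and induction on $j$ give
\[
\sum_{i=0}^j\binom ji\frac{(-1)^i}{x+i}=\frac{j!}{x(x+1)\cdots(x+j)}
\qquad\text{for all }x\ge1\text{ with }x+j\le2J+1 .
\]
Take $j=J$ and $x=J+1$. The right side is positive and at most $2^{-J}$. The
left side becomes an integer when multiplied by $X$. So $X\ge2^J$, a
contradiction.
\end{proof}

\begin{theorem}[Heintz-Schnorr Theorem over $\Q$ in $\APC$]\label{thm:HS}
Consider a definable class with $k$ free parameters, and put
$B=|M|+k(n|q|+|d|)$. If
\[
M\cdot2^{2kB}\cdot(D/q)^r\le1-1/T,
\]
then the class has a hitting set $H\in(S^n)^r$ for degree $D$.
\end{theorem}

For $q=2D$ it suffices to take $r=|M|+2kB+1$. To obtain
Theorem~\ref{thm:introHS}, let $x$ describe the wiring of a circuit with $s$
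gates and make every constant a free parameter.

\begin{proof}
For $k=0$ this is Theorem~\ref{thm:hit}, so let $k\ge1$. We distinguish two
cases.

\medskip\noindent\textbf{Case 1: $2^B\in\Log$.}
Let $G=q^n$ and $\Delta=(dG+1)^k$. Then $G\le M\Delta\le2^B$, so these numbers
are lengths. Enumerate $S^n$ as $\vv_1,\dots,\vv_G$. Fix $x\in[M]$, and for
$\sigma\subseteq[G]$ let
\[
f_\sigma(\bar y)=\prod_{i\in\sigma}C_x(\vv_i;\bar y).
\]
This polynomial has degree at most $dG$. It is given by a vector of $\Delta$
coefficients, computable gate by gate in time polynomial in $2^B$ and the
lengths of the other data.

We construct families $\cF_0,\dots,\cF_G$, each of at most $\Delta$ sets. Put
$\cF_0=\{\emptyset\}$. To obtain $\cF_j$, start with all sets $\sigma$ and
$\sigma\cup\{j\}$ for $\sigma\in\cF_{j-1}$. While more than $\Delta$ sets remain,
find a non-trivial relation $\sum_\tau c_\tau f_\tau=0$ among them, and delete a
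set of least cardinality among those with $c_\tau\ne0$. This construction does
not mention the values of the parameters.

We claim that for every $\val\in\Q^k$ and every $j$, the family $\cF_j$ contains
\[
\sigma_j(\val)=\{i\le j: C_x(\vv_i;\val)\ne0\}.
\]
Fix $\val$ and use induction on the steps of the construction. The set
$\sigma=\sigma_j(\val)$ is present at the start of stage $j$. Suppose that a
relation causes its deletion. Every other $\tau$ with $c_\tau\ne0$ is a subset
of $[j]$ with at least as many elements as $\sigma$. So $\tau\not\subseteq\sigma$,
and hence $f_\tau(\val)=0$. Evaluating the relation at $\val$ gives
$c_\sigma f_\sigma(\val)=0$. But both factors are non-zero. This proves the
claim. (This is the triangularity argument of \cite{RBG01}, arranged to avoid
induction on a formula that quantifies over $\val$.)

Now take the families $\cF_G$ for all $x\in[M]$, and keep the sets with at least
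$(1-D/q)G$ elements. At most $2^B$ sets are kept. Consider a member
$C_x(\bar z;\val)$ that has degree at most $D$ and has a non-root. Since
$G\in\Log$, Corollary~\ref{cor:advice} and explicit counting show that it has at
most $(D/q)G$ roots in $S^n$. So its set $\sigma_G(\val)$ is kept.

By averaging, for any subfamily of the kept sets, some index lies in at least a
fraction $1-D/q$ of its sets. Choose $r$ indices greedily in this way. At most
$2^B(D/q)^r<1$ sets are missed, so the corresponding points form a hitting set.

\medskip\noindent\textbf{Case 2: $2^B\notin\Log$.}
Then every length is less than $2^B$. Extend the map \eqref{eq:Phi} by further
arguments $p<2^B$ and $\bar\beta\in\{0,\dots,2^B-1\}^k$, and let it apply the
decoder of $C_x(\bar z;\bar\beta)$ modulo $p$. It returns a default value if a
step is undefined. The size of the domain grows by the factor
$2^{(k+1)B}\le2^{2kB}$. So $\sW$ still gives a sequence
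$((\vh_1,\rho_1),\dots,(\vh_r,\rho_r))$ outside the range.

Suppose that a member $P=C_x(\bar z;\val)$ has degree at most $D$, has a
non-root, and vanishes at every $\vh_i$. By Lemma~\ref{lem:old}(a) it has an
integer non-root $\va$. Let $Y$ be the product of $N!$, the absolute value of
the numerator of $P(\va)$, and the denominators of all constants of $P$,
including those of $\val$. Lemma~\ref{lem:prime} gives a prime $p\in\Log$ that
does not divide $Y$. Then $p>N$. \emph{Since $p$ is a length, we also have
$p<2^B$}, however long $\val$ may be.

Let $\bar\beta$ be $\val$ modulo $p$, and let $P'=C_x(\bar z;\bar\beta)$ over
$\F_p$. Then $P'(\va)\ne0$, and $P'(\vh_i)=0$ for all $i$. Moreover $P'$ has
degree at most $D$, because each of its bivariate restrictions is the reduction
of one of $P$. By Theorem~\ref{thm:main} over $\F_p$, the arguments $x$, $p$,
$\bar\beta$ and the codes $\enc_{P',\va}(\vh_i,\rho_i)$ form a preimage of our
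sequence. This contradiction shows that $(\vh_1,\dots,\vh_r)$ is a hitting set.
\end{proof}

\section{Complexity of Finding Hitting Sets}

\subsection{Hitting Set Axioms}

Let $\HS(\PV)$ be the scheme asserting Theorem~\ref{thm:hit} for every finite
definable class. Let $\HS_\Q(\PV)$ be the scheme asserting Theorem~\ref{thm:HS}
for every definable class. The hitting set axioms of \cite{AT25} follow from
$\HS(\PV)$ by taking $M=2^m$, $D=nd$ and $T=2$, with $d$ the individual degree.

\begin{theorem}[Reverse Mathematics of Hitting Sets over $\PV_1$]\label{thm:equiv}
The schemes $\sW(\PV)$, $\HS(\PV)$ and $\HS_\Q(\PV)$ are equivalent over
$\PV_1$.
\end{theorem}

By Theorem~\ref{thm:HS}, the first scheme implies the third, which contains the
second. The next two subsections derive the first from the second. Fix a
$\PV$-function $f$ with its parameter, and numbers $a\ge1$, $b$ and $T\in\Log$
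with $bT\ge a(T+1)$. We may assume that $f$ maps $[a]$ into $[b]$. We look for an
element of $[b]$ outside its range.

As in \cite{AT25}, we build a class that vanishes on every sequence of points
encoding an element of the range. We cannot amplify $f$ first, so the class may
waste almost nothing. We achieve this with the familiar design formed by the
graphs of low-degree polynomials, together with a small family that covers the
point sets lying on no graph.

\subsection{The Definable Class of Algebraic Circuits}

Put $\eta=1/(T+1)$, $r=|b|$ and $L=16r^2(T+1)$. Applying Lemma~\ref{lem:prime}
to a factorial, find a prime $p\in\Log$ with $p\ge4(T+1)r^5L^2$. Let
\[
n=1,\qquad q=p^2,\qquad D=p+r\lceil p/L\rceil ,
\]
so that $D<q$. Identify $S$ with the plane $\F_p\times\F_p$. A \emph{column} is
a set $\{u\}\times\F_p$. Cut each column into $L$ \emph{segments} of at most
$\lceil p/L\rceil$ points. For $X\subseteq S$, the circuit
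$P_X(z)=\prod_{c\in X}(z-c)$ over $\Q$ has degree $|X|$, and its roots are
exactly the elements of $X$.

Number the polynomials of degree less than $r$ over $\F_p$ by $y\in[p^r]$, and
let $\Gamma_y\subseteq S$ be the graph of the $y$-th one. Call a subset of $S$
\emph{crowded} if it has two distinct points in one column. By interpolation, a
set of at most $r$ points that is not crowded lies in some $\Gamma_y$, and such
a $y$ can be computed.

\begin{lemma}[In $\PV_1$]\label{lem:crowded}
There is a $\PV$-indexed family of $M_1=r^5L^2p^{r-1}$ subsets of $S$, each with
at most $D$ elements, such that every crowded set of at most $r$ points lies in
one of them.
\end{lemma}

\begin{proof}
Given a crowded set, let $r_1$ be the number of its points that are alone in
their columns. Let the remaining $r_3$ points occupy $r_2$ columns. Then
$1\le r_2\le r_3/2$ and $r_1+r_3\le r$. Cover the first $r_1$ points by the graph
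of a polynomial of degree less than $r_1$ (the zero polynomial if $r_1=0$). Cover
each remaining point by its segment. The union has at most $D$ elements.

Given $(r_1,r_2,r_3)$, this union is described by $r_1$ coefficients, by $r_2$
columns, and by a choice of one of those columns and one of its segments for each
of the $r_3$ points. Since $(rL)^2\le p$ and $r_3\ge2$, the number of
descriptions is at most
\[
p^{r_1+r_2}(rL)^{r_3}\ \le\ (rL)^2\,p^{\,r_1+r_2+(r_3-2)/2}\ \le\ (rL)^2p^{r-1}.
\]
There are at most $r^3$ triples $(r_1,r_2,r_3)$. Index the descriptions in mixed
radix, and let every unused index stand for the empty set.
\end{proof}

Let $J=\lfloor p^r/b\rfloor$, and identify $[bJ]$ with $[b]\times[J]$. Our class
consists of the circuits $P_X$ for the following sets $X$:
\begin{enumerate}
\item the graphs $\Gamma_{(f(x),i)}$, for $x\in[a]$ and $i\in[J]$;
\item the graphs $\Gamma_y$, for $bJ<y\le p^r$;
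\item the $M_1$ sets of Lemma~\ref{lem:crowded}.
\end{enumerate}
This is a finite definable class with $M=aJ+(p^r-bJ)+M_1$ members. All of them
are non-zero and have degree at most $D$.

\subsection{The Reversal}

We first check that the class meets the threshold. Since $a\le(1-\eta)b$, we have
$aJ\le(1-\eta)p^r$. Since $b<2^r$ and $p\ge8(T+1)$, we have
$p^r-bJ<b\le\eta p^r/4$. The choice of $p$ gives $M_1\le\eta p^r/4$. Hence
$M\le(1-\eta/2)p^r$. Also $D/p\le1+2r/L$, so
\[
(D/p)^r\le\frac1{1-2r^2/L}\le1+\frac{4r^2}{L}=1+\frac\eta4 .
\]
As $q=p^2$, these bounds combine to
\[
M(D/q)^r\le(1-\eta/2)(1+\eta/4)\le1-\frac1{4(T+1)} .
\]

So $\HS(\PV)$ provides a hitting set $H$ of $r$ points. It lies in none of the
sets $X$ above. By item~3 it is not crowded, so we can compute $y$ with
$H\subseteq\Gamma_y$. By item~2 we have $y\le bJ$, say $y=(y_0,i)$ with
$y_0\in[b]$. By item~1, $y_0$ is outside the range of $f$. This completes the
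proof of Theorem~\ref{thm:equiv}. \qed

\subsection{Equivalence with Range Avoidance}

Consider the following two total search problems.
\begin{quote}
$\Avoid^\sharp$: \emph{The input is $T$ in unary, numbers $a\ge1$ and $b$ in
binary with $bT\ge a(T+1)$, and a Boolean circuit computing $f:[a]\to[b]$. Find
an element of $[b]$ outside the range of $f$.}

\medskip
$\mathsf{Hitting\ Sets}^\sharp$: \emph{The input is $n,d,s,D,q,r,T$ in unary and
$M$ in binary, with $1\le D<q$ and $M(D/q)^r\le1-1/T$, and a Boolean circuit
$x\mapsto C_x$ that lists a finite class. Find a hitting set $H\in(S^n)^r$ for
degree $D$.}
\end{quote}
The Range Avoidance Problem $\Avoid$, which defines $\APEPP$, is the case $T=1$
of $\Avoid^\sharp$. The two are equivalent under reductions with an $\NP$-oracle
\cite{KKMP21}.

\begin{theorem}\label{thm:search}
The problems $\mathsf{Hitting\ Sets}^\sharp$ and $\Avoid^\sharp$ reduce to each
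other by mapping reductions whose forward and backward maps both run in
deterministic polynomial time. In particular, $\mathsf{Hitting\ Sets}^\sharp$ is
$\APEPP$-hard under such reductions, already for univariate products of linear
factors. Its instances with $T=2$ reduce to $\Avoid$ in the same way.
\end{theorem}

\begin{proof}
Given a class, construct a Boolean circuit for the map $\Phi$ in \eqref{eq:Phi}.
By the proof of Theorem~\ref{thm:hit}, any element outside its range becomes a
hitting set when the $\rho_i$ are discarded. If $T=2$, then the co-domain of
$\Phi$ is at least twice as large as its domain.

Conversely, given an instance of $\Avoid^\sharp$, construct the class of the
previous two subsections. The parameters $q$, $D$ and $r$ are polynomial in $|b|$
and $T$, and a Boolean circuit listing the class is computable in polynomial
time. From any hitting set, one interpolation and one division yield an element
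outside the range of $f$.
\end{proof}

\end{document}
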